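# The Debye-Waller factor of a quantum crystal from a single periodic cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean-squared displacement in a periodic crystal of $N$ atoms converges as slowly as $N^{-1/3}$, and is normally extrapolated by fitting. We show that its finite-size error is fixed by the density and elastic constants throughout the quantum-classical crossover. The remainder is $O(N^{-1}\ln^4N)$ at fixed temperature and $O(N^{-4/3}\ln^4N)$ as $T\to0$. The same accuracy is obtained from correlations at half the box length, which gives a single-run estimator with no fitted parameters and no elastic input. The finite-size error of the kurtosis is also determined. These results are proved, without truncating in the anharmonicity, for a class of weakly anharmonic quantum crystals. For solid helium they rest on the usual assumptions of elasticity theory.

## I. Introduction

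The Debye-Waller factor of solid helium is a sensitive test of quantum many-body calculations. X-ray measurements determine the mean-squared displacement $\langle u^2\rangle$ to 1–3% [1,2], and Path Integral Monte Carlo (PIMC) gives it essentially exactly for a periodic cell.

The difficulty is the thermodynamic limit. Draeger and Ceperley [1] simulated up to 3000 atoms and observed a crossover between $N^{-2/3}$ and $N^{-1/3}$ convergence. Their extrapolation used an approximate harmonic form, a fitted amplitude, and a sound speed about twice the measured one. They reached 5% accuracy and identified the scaling form as the limitation.

Here we remove the need for a fit. First, we derive the scaling function of an anharmonic crystal with arbitrary elastic anisotropy, and bound the remainder uniformly in temperature. Second, we show that the correction can be measured inside the simulation cell itself. Finally, we examine the consequences for the temperature dependence and the non-Gaussian term reported in Ref. [1]. No simulations are reported.

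### A. The Debye-Waller Factor

Let $\mathbf u_x$ be the displacement of the atom belonging to site $x$, with the center of mass removed. Let $u$ be the component of $\mathbf u_0$ along the scattering vector. In a centrosymmetric crystal,

$$e^{-2W}=|\langle e^{iku}\rangle|^2=\exp\Big(-k^2\langle u^2\rangle+\frac{k^4}{12}Q+\dots\Big),\tag{1}$$

where $Q=\langle u^4\rangle-3\langle u^2\rangle^2$. The kurtosis is $\kappa=Q/\langle u^2\rangle^2$.

Because $\sum_x\mathbf u_x=0$, the average of $\langle(u_1-u_j)^2\rangle$ over $j\ne1$ is exactly $2\langle u^2\rangle_NN/(N-1)$. Bragg intensities and direct averages therefore share the same leading finite-size error.

Set $\hbar=k_B=1$, $\beta=1/T$ and $\omega_n=2\pi nT$, and define

$$C_N(x,\omega_n)=\int_0^\beta dt\,e^{-i\omega_nt}\langle\mathbf u_x(t)\mathbf u_0^{\mathsf T}(0)\rangle,\qquad M_N=\langle\mathbf u_0\mathbf u_0^{\mathsf T}\rangle .\tag{2}$$

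Our two main results are

$$M_\infty=M_N+\Delta+O(\epsilon),\tag{3}$$

$$M_\infty=M_N-T\sum_nw_n\sum_hC_N(h,\omega_n)+O(\epsilon),\tag{4}$$

with

$$\epsilon=\big(TN^{-1}+N^{-4/3}\big)\ln^4N .\tag{5}$$

The correction $\Delta$, given in Eq. (21), is of order $TN^{-1/3}+N^{-2/3}$. In Eq. (4), $h$ runs over the seven half-periods of the cell. For a cube of side $\ell$ these are the nonzero vectors with components $0$ or $\ell/2$. The weights are $w_0=1$, and $w_n=1-2^{-j}$ when $n$ is $2^j$ times an odd number.

## II. Path integrals for an anharmonic crystal

We prove Eqs. (3) and (4) for distinguishable atoms on a three-dimensional Bravais lattice, with

$$H=\sum_x\frac{\mathbf p_x^2}{2m}-\frac14\sum_{x,y}(\mathbf u_x-\mathbf u_y)\cdot\Phi_{x-y}(\mathbf u_x-\mathbf u_y)+\sum_xU\big((\nabla\mathbf u)_x\big).\tag{6}$$

Here $(\nabla\mathbf u)_x$ lists the differences $\mathbf u_{x+b}-\mathbf u_x$ for a finite set of bonds $b$. We assume:

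1. The force constants $\Phi_x=\Phi_{-x}=\Phi_x^{\mathsf T}$ have finite range. Their dynamical matrix $D(k)$ is at least a positive multiple of $k^2$ throughout the Brillouin zone.
2. $H$ is invariant under $\mathbf u_x\to-\mathbf u_{-x}$.
3. $U$ is smooth, its derivatives of orders three to six are bounded, and $\|U''\|\le\delta$ everywhere.

The constant $\delta$ must lie below a threshold that depends on $\Phi$ and the bonds, but not on $N$ or $T$.

The cell has period lattice $L\Lambda$, where $\Lambda$ is a fixed sublattice and $L$ is a large integer, even in the case of Eq. (4). Thus $N\propto L^3$. We set the mass and the volume per atom to one, and take $T\le1$; any fixed upper bound would do.

### A. A soft tether

Use the primitive action with time step $\tau\le1$. Write $z=(x,t)$, $\int dz=\tau\sum_z$, $V=\beta N$ and $p=(k,\omega)$, with $|\omega|\le\pi/\tau$. The action is

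$$\tfrac12(\mathbf u,A\mathbf u)+\int U(\nabla\mathbf u)\,dz,\qquad A(p)=\frac{2-2\cos\omega\tau}{\tau^2}+D(k),$$

and $A$ is comparable to $p^2=k^2+\omega^2$. The center of mass is an independent Gaussian variable, which we keep for now.

We add to the action a term $\frac12(\mathbf u,R\mathbf u)$, with

$$R(p)=\frac{\mu^6}{[\operatorname{tr}A(p)+\mu^2]^2},\qquad 0<\mu\le1 .$$

It tethers only wavelengths longer than $1/\mu$. Define $g=(A+R)^{-1}$ and $c=\nabla g\nabla^*$, and let a dot denote $-\partial/\partial\mu$. The symbol $\lesssim$ hides constants independent of $L$, $T$, $\tau$ and $\mu$. The letter $a$ denotes a small positive constant of this kind, which may decrease from line to line.

For real $p$, $A+R\gtrsim p^2+\mu^2$. An imaginary shift $|\mathrm{Im}\,p|\le a\mu$ changes $A+R$ by a fraction $O(a)$. In this strip $g$ and $g^{1/2}$ are therefore analytic, and

$$|g|\lesssim\frac1{|p|^2+\mu^2},\qquad|\dot g|\lesssim\frac{\mu^5}{(|p|^2+\mu^2)^4}.\tag{7}$$

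For even $f$ decreasing in $|\omega|$, $T\sum_\omega f\le Tf(0)+\int f\,d\omega$. Since nonzero wavevectors satisfy $|k|\gtrsim1/L$, this gives, for $j=1,2$ and $X(p)=|k|/p^2$,

$$I_j\equiv\frac1V\sum_p\frac{|k|^j\mu^5}{(p^2+\mu^2)^4}\lesssim\mu^{j+1}+T\mu^j,\qquad\frac1V\sum_{k\ne0,\,\omega}(X+X^2)\lesssim1 .\tag{8}$$

Shifting the Fourier contour on the infinite lattice gives $|\dot c(z)|\lesssim\mu^3e^{-a\mu|z|}$. Difference quotients carry one more power of $\mu$. At $\mu=1$ the kernel $c_1$ is $\lesssim e^{-a|z|}$. Integrating over $\mu$,

$$|c(z)|\lesssim(1+|z|)^{-4}e^{-a\mu|z|},\tag{9}$$

and the difference quotients of $c-c_1$ are $\lesssim(1+|z|)^{-5}$.

We use the Calderón-Zygmund theorem [3]. A convolution that is bounded on $L^2$, and whose kernel obeys $\sup_{z'}\int_{|z|>2|z'|}|c(z+z')-c(z)|\,dz<\infty$, is bounded on $L^q$ for $1<q<\infty$. Its norm depends only on $q$, these two bounds, and the doubling constant of the measure, which here is uniform in $\tau$. The theorem applies to $c-c_1$, while $c_1$ has an integrable kernel. The bound passes to periodic functions by cutting them off after many periods.

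Let $c^{(p)}$ be convolution with $e^{-ip\cdot z}c(z)$. A real $p$ leaves the norm on the infinite lattice unchanged. By Eq. (9), an imaginary part adds at most $\int|c|(e^{|\mathrm{Im}\,p||z|}-1)\,dz\lesssim1$. Hence, in every cell,

$$\|c^{(p)}\|_{L^q\to L^q}\le B,\qquad \tfrac65\le q\le6,\quad|\mathrm{Im}\,p|\le a\mu,\tag{10}$$

for a constant $B$. The same estimate bounds $c$ by $B$ in $L^2$ weighted with $e^{-a\mu\,\mathrm{dist}(z,0)}$. We require $B\delta\le\frac14$ and $4\delta\,\nabla^*\nabla\le\frac12A$.

### B. Bounds on the vertices

Let $\eta$ be a Gaussian field of covariance $c$, and define $\mathcal U(\xi)=-\ln\langle e^{-\int U(\xi+\eta)}\rangle_\eta$. Completing the square gives, for the tethered crystal,

$$\ln\langle e^{(J,\mathbf u)}\rangle=\tfrac12(J,gJ)-\mathcal U(\nabla gJ)+\mathcal U(0).\tag{11}$$

To bound the derivatives of $\mathcal U$, we sample the path integral by Langevin dynamics with mobility $g$, in a fictitious time $\sigma$. Let $Y$ be a stationary Gaussian noise, white in $z$, with correlation $e^{-|\sigma|}$. The stationary solution satisfies

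$$\mathbf u(\sigma)=g^{1/2}Y(\sigma)-\int_0^\infty dr\,e^{-r}g\nabla^*U'\big(\phi(\sigma-r)\big),\qquad\phi=\xi+\nabla\mathbf u .\tag{12}$$

Thus $\phi=\xi+\nabla g^{1/2}Y-\mathcal KU'(\phi)$, where $\mathcal K\psi(\sigma)=\int_0^\infty e^{-r}c\,\psi(\sigma-r)\,dr$. Also $\mathcal U'(\xi)=\mathbb E\,U'(\phi)$, with $\mathbb E$ the noise average.

In the norm $\|\psi\|_q^q=\mathbb E\int|\psi|^qdz$, the operator $\mathcal KU''$ has norm at most $\frac14$. The equation for $\phi$ is therefore a contraction, and $\|(1+\mathcal KU'')^{-1}\|\le2$.

Fix $2\le n\le6$. For $I\subset\{1,\dots,n-1\}$, let $\phi_I$ be the mixed derivative of $\phi$ in the directions $\xi_i$, $i\in I$. Then

$$(1+\mathcal KU'')\phi_I=\xi_I-\mathcal K\sum_\pi U^{(|\pi|+1)}[\phi_{I'}:I'\in\pi].\tag{13}$$

The sum is over partitions of $I$ into at least two blocks. The source $\xi_I$ equals $\xi_i$ if $I=\{i\}$ and vanishes otherwise. In a finite cell these derivatives are bounded path by path, which justifies differentiating under $\mathbb E$.

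Induction and Hölder's inequality give $\|\phi_I\|_{n/|I|}\lesssim\prod_{i\in I}\|\xi_i\|_n$. All the exponents lie in the range of Eq. (10). Differentiating $\mathbb E\,U'(\phi)$ and applying Hölder's inequality again,

$$|\mathcal U^{(n)}[\xi_1,\dots,\xi_n]|\lesssim\prod_{i=1}^n\|\xi_i\|_n .\tag{14}$$

The momentum-space vertex is $\mathcal U^{(n)}/V$, evaluated at $\xi=0$ on $n$ plane waves of total momentum zero. A plane wave has norm $V^{1/n}$, so **all vertices up to sixth order are uniformly bounded**. The two-point vertex $\Pi(p)$ satisfies $|\Pi|\le2\delta$.

Suppose a momentum $p$ enters through $\xi_1$ and leaves through $\xi_n$. Factor $e^{ip\cdot z}$ out of every $\phi_I$ with $1\in I$. This replaces $c$ by $c^{(p)}$ in the corresponding equations (13). The new equations make sense for all $p$ in the strip, whether or not $p$ is allowed in the cell. By Eq. (10), they extend the vertex to an analytic function of $p$ with the same bound.

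### C. The phonon self-energy

Equation (11) gives the exact propagator

$$G_\mu=g-g\nabla^*\Pi\nabla g=(\Gamma_\mu+R)^{-1},\qquad\Gamma_\mu=A+\nabla^*\Sigma\nabla,\tag{15}$$

where $\Sigma=\Pi(1-c\Pi)^{-1}$. Since $|\Sigma|\le4\delta$, $\Gamma_\mu$ is comparable to $p^2$.

The function $e^{-\mathcal U}$ obeys a heat equation in $c$. This is Polchinski's equation [4],

$$\dot{\mathcal U}=\tfrac12\operatorname{Tr}(\dot c\,\mathcal U'')-\tfrac12(\mathcal U',\dot c\,\mathcal U').\tag{16}$$

At $\xi=0$ the field $\mathcal U'$ is constant, so $\dot c$ annihilates it. Differentiating twice gives $\dot\Pi=\Theta-\Pi\dot c\Pi$, with $\Theta=\frac12\operatorname{Tr}(\dot c\,\mathcal U^{(4)})$. Therefore

$$\dot\Sigma=(1-\Pi c)^{-1}\Theta\,(1-c\Pi)^{-1},\qquad|\dot\Sigma(p)|\lesssim I_2\lesssim\mu^3+T\mu^2 .\tag{17}$$

The right side of the equation for $\dot\Sigma$ extends analytically to the strip with the same bound. By Cauchy's estimate its second derivatives are $\lesssim\mu+T$, which is integrable down to $\mu=0$. Integrating from $\mu=1$, we find that at the allowed momenta $\Sigma$ coincides with a function whose first and second derivatives are uniformly bounded.

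Inversion and time reflection make $\Gamma_\mu(p)$ even. The cubic terms of its Taylor expansion then cancel, leaving

$$\Gamma_\mu(p)=\omega^2+K_\mu(k)+O(p^4).\tag{18}$$

The matrix $K_\mu(k)$ is the part of $D(k)+\nabla^*\Sigma(0)\nabla$ that is quadratic in $k$.

A homogeneous deformation shifts $\xi$ by a constant, and $\Sigma(0)=\Pi(0)$. At $\mu=0$ this identifies

$$K(k)_{\alpha\gamma}=\frac{\partial^2f}{\partial u_{\alpha,i}\,\partial u_{\gamma,j}}\,k_ik_j ,$$

where $f$ is the exact free-energy density of the cell and $u_{\alpha,i}$ is the displacement gradient. So $K$ is the isothermal acoustic tensor.

### D. Locality of the tethered crystal

Take $\mu=\mu_0=b_0\ln L/L$ with $b_0$ a large constant, and set $\xi=0$. Compare the cell $L$ with any cell $L'$ that is a multiple of it. For the noise of the small cell, take the noise of the large cell on a domain centered at the origin and continue it periodically. Both solutions then obey Eq. (12) in the large cell.

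Let $\mathrm d$ denote the difference between the two solutions. Use the norm $\|\psi\|_v^2=\mathbb E\int v^2|\psi|^2dz$, with $v=e^{-a\mu_0\mathrm{dist}(z,0)}$. Call a quantity *negligible* if it is at most $e^{-a\mu_0L}$ times a fixed power of $L$.

By analyticity, the kernel of $g^{1/2}$ is square integrable against $e^{2a\mu_0|z|}$. The noises agree out to a distance of order $L$, so $\|g^{1/2}\mathrm dY\|_v$ is negligible. The contraction property gives the same for $\|\mathrm d\phi\|_v$. It also holds for $\|\mathrm d\mathbf u\|_v$, because the kernel of $g\nabla^*$ is $\lesssim e^{-a\mu_0|z|}$.

Next, $\Pi(0)\xi_1=\mathbb E\,U''\phi_1$ for constant $\xi_1$, and

$$(1+\mathcal KU'')\,\mathrm d\phi_1=-\mathcal K(\mathrm dU'')\phi_1 .$$

We have $|\mathrm dU''|^4\lesssim|\mathrm d\phi|^2$ and $\mathbb E|\phi_1(z)|^4\lesssim1$. By the Schwarz inequality, $\|(\mathrm dU'')\phi_1\|_v$ and $\|\mathrm d\phi_1\|_v$ are negligible.

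The Hessian of the action is at least $\frac12g^{-1}$. The Brascamp-Lieb inequality [5] then bounds the centered moments of $\mathbf u$ by those of a Gaussian of covariance $2g$, so $\mathbb E|\mathbf u(z)|^6\lesssim1$. Expectations in each cell are independent of $z$ and may be averaged with weight $v^2$. For $b_0$ large we conclude that

$$\Pi(0)\text{ and the first four moments of }\mathbf u(z)\text{ differ between the two cells by }O(L^{-5}).\tag{19}$$

Finally, the extension of $G_{\mu_0}$ is analytic in the strip and $\lesssim(|p|^2+\mu_0^2)^{-1}$. By Poisson summation, the tethered correlation at a half-period, summed in absolute value over frequencies with weight $T$, is also $O(L^{-5})$.

## III. Finite-Size Scaling

Young and Alder [6] obtained the classical exponent $N^{-1/3}$ from Debye theory, and Runge and Chester [7] the quantum exponent $N^{-2/3}$. After Ref. [1], Dusseault and Boninsegni [8] fitted one power or the other according to the regime. Grasselli [9] fitted the classical law and related its slope to an effective modulus.

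Corrections governed by long-wavelength modes are familiar in other problems. The closest analogue of Eq. (3) is the effective-field-theory expansion of Hasenfratz and Leutwyler [10] for magnets. Related corrections are used for diffusion constants [11] and electronic energies [12].

Rigorous work on classical gradient fields has established the Gaussian long-distance limit [13,14] and power-law error bounds, with a small exponent, for Green functions [15,16]. Much of it allows stronger anharmonicity than we do. We borrow from Refs. [14,15] the linear-response representation, the use of $L^q$ bounds, and the continuation in $p$. We know of no earlier counterpart to Eq. (4), or to the remainder (5) for an anharmonic quantum crystal.

### A. The elastic correction

For a continuum of mass density $\rho$ in a cell of volume $\Omega$, let

$$E_L(x,\omega)=\frac1\Omega\sum_{k\ne0}e^{ik\cdot x}\,[\rho\omega^2+K(k)]^{-1}.\tag{20}$$

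Let $E_\infty$ be the corresponding integral over all $k$. Their singularities at $x=0$ cancel, so we can define

$$d_L(\omega)=\lim_{x\to0}\,[E_\infty(x,\omega)-E_L(x,\omega)],\qquad\Delta=T\sum_nd_L(\omega_n).\tag{21}$$

In Eq. (3), $K$ is the acoustic tensor of the infinite crystal at temperature $T$.

To prove Eq. (3), compare the cells $L$ and $L'$ again. Put $\Gamma^{\rm el}=\omega^2+K(k)$, with $K$ taken for now from the untethered cell $L'$. Integrating Eq. (17) shows that $\Sigma$ varies by $\lesssim\mu_0^4+T\mu_0^3\lesssim\epsilon$ over $0\le\mu\le\mu_0$. With Eqs. (18) and (19), this gives in both cells

$$\Gamma_{\mu_0}-\Gamma_0=O(\epsilon k^2),\qquad\Gamma_0-\Gamma^{\rm el}=O(p^4+\epsilon k^2).\tag{22}$$

Let $R^{\rm el}$ be $R$ at $\mu_0$ with $\operatorname{tr}A$ replaced by its quadratic part. This is a relative change $O(p^2)$. Define $G^{\rm el}_0=(\Gamma^{\rm el})^{-1}$ and $G^{\rm el}_{\mu_0}=(\Gamma^{\rm el}+R^{\rm el})^{-1}$. By the first estimate in Eq. (22),

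$$G_0-G_{\mu_0}=\Gamma_0^{-1}R\,(\Gamma_0+R)^{-1}+O(\epsilon X^2).$$

The first term has size $p^{-2}\mu_0^6(p^2+\mu_0^2)^{-3}$. Replacing $\Gamma_0$ and $R$ by their continuum forms changes it by $\lesssim\mu_0^6(p^2+\mu_0^2)^{-3}+\epsilon X^2$. Outside the zone only the continuum term is present, and it is $\lesssim\mu_0^6(p^2+\mu_0^2)^{-3}$. Using Eq. (8) and $\mu_0L\ge1$, we obtain in both cells

$$\frac1V\sum_{p\ne0}\big|(G_0-G_{\mu_0})-(G_0^{\rm el}-G^{\rm el}_{\mu_0})\big|\lesssim\epsilon .\tag{23}$$

At $p=0$ both tethered propagators equal $\mu_0^{-2}$. Equation (23) therefore says that removing the tether changes the real-space correlations of the crystal and of the continuum by the same amount, up to $O(\epsilon)$.

The function $G^{\rm el}_{\mu_0}$ is homogeneous in $(k,\omega,\mu_0)$ and analytic for $|\mathrm{Im}\,k|\le a(\mu_0+|\omega|)$. Its kernel decays as $e^{-a(\mu_0+|\omega|)|x|}$, so its periodic images and its half-period values are negligible. Section II D showed the same for the tethered crystal.

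Transform Eq. (23) to $z=0$ and subtract the results for the two cells. The tethered terms cancel, leaving

$$M_{L'}-M_L=\Delta_L-\Delta_{L'}+O(\epsilon),$$

where quantities are now labeled by cell size. Transforming instead to a half-period gives

$$T\sum_n|C_N(h,\omega_n)-E_L(h,\omega_n)|\lesssim\epsilon .\tag{24}$$

All constants are independent of $\tau$, so the Trotter limit $\tau\to0$ preserves these estimates. In that limit the modes with $k=0$, $\omega\ne0$ contribute identically to the crystal and the continuum. We delete them from both, which removes the center of mass.

Equations (17) and (19) also show that the acoustic tensors of the two cells differ by $O(\epsilon k^2)$. Any two cells have a common multiple, and $\Delta_{L'}\to0$. Hence $K$ and $M$ converge as $L\to\infty$. Letting $L'\to\infty$ proves Eq. (3).

### B. An estimator without elastic constants

The sum $1+\sum_he^{ik\cdot h}$ equals 8 if $k$ is allowed in the cell of half the size, and vanishes otherwise. Thus $E_L(x)+\sum_hE_L(x+h)=E_{L/2}(x)$, the usual halving identity for lattice sums. Taking $x\to0$,

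$$S(\omega)\equiv\sum_hE_L(h,\omega)=d_L(\omega)-d_{L/2}(\omega).\tag{25}$$

Whatever the anisotropy, $\rho\omega^2+K(k)$ is homogeneous of degree two. This implies $d_{L/2}(2\omega)=2d_L(\omega)$, so that $d_L(\omega)=\frac12d_L(2\omega)-\frac12S(2\omega)$. Since $d_L$ is bounded at large $\omega$, iteration gives

$$d_L(\omega)=-\sum_{j\ge1}2^{-j}S(2^j\omega).\tag{26}$$

Now sum over Matsubara frequencies. The term $S(\omega_n)$ collects a weight $2^{-j}$ for every $j\ge1$ such that $2^j$ divides $n$, and the total is $w_n$. Hence

$$\Delta=-T\sum_nw_nS(\omega_n)$$

exactly. Because $0\le w_n\le1$, Eq. (24) allows $E_L$ to be replaced by the measured $C_N$. This proves Eq. (4).

In imaginary time the estimator reads

$$M_\infty=M_N-\sum_{j\ge1}4^{-j}\sum_{l=0}^{2^j-1}\sum_h\big\langle\mathbf u_h(l\beta/2^j)\,\mathbf u_0^{\mathsf T}(0)\big\rangle+O(\epsilon).\tag{27}$$

At $T=0$ the correction is minus one third of the equal-time half-period correlations.

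In the opposite limit, $d_L(\omega_n)$ for $n\ne0$ reduces to $1/(\Omega\rho\omega_n^2)$, up to exponentially small images. Only the path centroids $\bar{\mathbf u}$ are then needed. Restoring units,

$$M_\infty\simeq M_N-\sum_h\langle\bar{\mathbf u}_h\bar{\mathbf u}_0^{\mathsf T}\rangle+\frac{\hbar^2}{12\,mNk_BT}\,\mathbb 1 .\tag{28}$$

The last term is omitted if displacements are measured from the centroid of the center of mass, rather than from its instantaneous position.

### C. The crossover function

Consider an isotropic solid with sound speeds $s_1,s_2,s_3$ in a cube of side $\ell$. The $n=0$ term of Eq. (21) is the Ewald sum for a cubic lattice, with constant $\alpha=2.837297$.

For $n\ne0$, Poisson summation gives the missing $k=0$ mode minus the images $e^{-|\omega_n|r/s}/(4\pi\rho s^2r)$. Summing the geometric series over $n$,

$$\langle u^2\rangle_\infty-\langle u^2\rangle_N=\frac{k_BT}{3\rho\ell}\sum_{i=1}^3\frac{F(y_i)}{s_i^2}+O(\epsilon),\qquad y_i=\frac{\hbar s_i}{k_BT\ell},\tag{29}$$

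$$F(y)=\frac\alpha{4\pi}+\frac{y^2}{12}-\sum_{\mathbf n\in\mathbb Z^3\setminus\{0\}}\frac1{2\pi|\mathbf n|\,(e^{2\pi|\mathbf n|/y}-1)} .\tag{30}$$

Alternatively, do the frequency sum first. This gives $F$ as the integral minus the sum over $\mathbf n$ of $y\coth(\pi y|\mathbf n|)/4\pi|\mathbf n|$. Separate the Bose factor, and use the fact that the integral minus the sum of $1/|\mathbf n|$ is also $\alpha$. The result is

$$F(y)=y\,F(1/y).\tag{31}$$

The crossover is thus centered at $y=1$, and the series is needed only for $y\le1$. As a check, $F(1)=0.30713=0.14046+\frac16$, where $0.14046$ is the hypercubic shape coefficient of Ref. [10]. The $\frac16$ accounts for the center of mass and for our reference state being at temperature $T$.

The form printed in Ref. [1] is $N^{-1/3}\{1+\ln[(1-e^{-x})/x]\}$, with $x=2\pi y$. At fixed $T$ it contains an $N^{-2/3}$ term, and it changes sign near $x=2.5$. The exact function has neither feature: it is positive, and the term after $N^{-1/3}$ is $N^{-1}$.

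Table I tests both corrections on a solvable case. For a classical harmonic lattice, Eq. (4) reduces to Richardson extrapolation between $N$ and $N/8$ atoms.

**Table I.** $\langle u^2\rangle/T$ for a classical simple cubic lattice with $D(k)=\sum_i(2-2\cos k_i)$, from the finite sums $N^{-1}\sum_{k\ne0}1/D(k)$. The limit is Watson's integral, 0.2527. Relative errors are in parentheses.

| $N$ | uncorrected | Eq. (3) | Eq. (4) |
|---|---|---|---|
| 64 | 0.1975 (22%) | 0.2540 (0.5%) | 0.2440 (3.5%) |
| 216 | 0.2154 (15%) | 0.2530 (0.1%) | 0.2497 (1.2%) |

### D. Application to helium

Helium does not satisfy assumption 3, and its hcp phase is not a Bravais lattice. Smallness of $U''$ was used only to establish elastic stability, bounded analytic vertices, and locality of the tethered crystal. These properties are ordinarily assumed in the elasticity theory of a defect-free solid. If they are granted, Eqs. (3) and (4) apply to fcc and bcc helium. We have not proved them there.

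For $^4$He at 10.98 cm$^3$/mol, a cell of 864 atoms has $\ell=25$ Å. Take $s=1$ km/s as a representative speed (see Sec. IV). Then $y=0.15$ at 20 K and $y=0.61$ at 5 K, so both lie on the classical side of the crossover. At 20 K the correction is about 0.007 Å$^2$, or 7% of $\langle u^2\rangle$.

The exponent is controlled by $y$, and not by the share of zero-point motion in $\langle u^2\rangle$. For bcc $^4$He at 1.6 K with 1024 atoms, $y<1$ for all speeds below 690 m/s. This suggests that the $N^{-2/3}$ fit of Ref. [8] underestimates the correction. If the true error scales as $N^{-1/3}$, such an extrapolation from 128 and 1024 atoms recovers only a third of the correction at 1024.

## IV. Temperature Dependence

At large $y$, Eqs. (29)–(31) contain a term independent of $\ell$,

$$\frac{(k_BT)^2}{12\hbar\rho}\cdot\frac13\sum_i\frac1{s_i^3}.\tag{32}$$

This is the standard Debye $T^2$ term. It appears in $\Delta$ because a finite cell has a phonon gap and misses it entirely. Uncorrected data are therefore too flat at low $T$. At small $y$ the missing part is instead linear in $T$, and our estimate at 20 K is a third of the whole rise reported between 5 K and 20 K. An inexact extrapolation can thus distort the apparent exponent.

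Reference [1] reported an apparent $T^3$ law. However, the curve

$$\langle u^2\rangle=(7.65+0.00435\,T^2)\times10^{-2}\ \text{Å}^2\qquad(T\text{ in K})$$

passes within the quoted uncertainty of all nine of its values for fcc $^4$He at 10.98 cm$^3$/mol. Through Eq. (32), the coefficient corresponds to $s=0.98$ km/s.

The quoted uncertainties come from the extrapolation and are correlated, so this is not a statistical test. It shows only that the table does not require a $T^3$ term. Equation (4) would allow the question to be decided with one run per temperature.

## V. Non-Gaussian Corrections to $\langle u^2\rangle$

By Eq. (11), $Q=-\mathcal U^{(4)}[\xi,\xi,\xi,\xi]$, where $\xi=\nabla gJ$ and $J$ is a unit point source. In momentum space $|\xi|\lesssim X$. By Eq. (8), the convolutions $X*X$ and $X*X*X$ are bounded.

Differentiate $Q$ with respect to $\mu$, using Eq. (16). Four kinds of term appear:

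$$\operatorname{Tr}(\dot c\,\mathcal U^{(6)}),\qquad\mathcal U^{(3)}\dot c\,\mathcal U^{(3)},\qquad\mathcal U^{(4)}[\dot c\Pi\xi,\xi,\xi,\xi],\qquad\mathcal U^{(4)}[\dot\xi,\xi,\xi,\xi].$$

Since the vertices are bounded, the first two are $\lesssim I_2$ and the last two are $\lesssim I_1$. Hence $|\dot Q|\lesssim\mu^2+T\mu$. Integrating up to $\mu_0$ in both cells and using Eq. (19),

$$Q_\infty-Q_N=O\big[(TN^{-2/3}+N^{-1})\ln^3N\big].\tag{33}$$

This is smaller than the order of $\Delta$ by a factor $N^{-1/3}\ln^3N$. Through order $k^4$, the leading effect of enlarging the cell is therefore to multiply $e^{-2W}$ by $e^{-\mathbf k\cdot\Delta\mathbf k}$.

The kurtosis, being a ratio, inherits the slow convergence of the variance. With the error of Eq. (33),

$$\kappa_\infty=\kappa_N\big(\langle u^2\rangle_N/\langle u^2\rangle_\infty\big)^2 .\tag{34}$$

A 7% correction to $\langle u^2\rangle$ lowers $\kappa$ by about 14%. This is inside the error bars of Ref. [1], where no size dependence of $\kappa$ was resolved above 500 atoms.

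## VI. Conclusions

The leading finite-size error of the Debye-Waller factor is that of an elastic continuum with the exact isothermal moduli. It can be calculated from those moduli, or measured in the simulation cell from seven half-period correlations. Either method reduces the error from $N^{-1/3}$ to $N^{-1}$ at fixed temperature, and from $N^{-2/3}$ to $N^{-4/3}$ in the ground state, up to logarithms. Neither involves a fit.

The proof covers weakly anharmonic quantum crystals, uniformly down to $T=0$. For helium the formulas are predictions under the assumptions of Sec. III D, and revised values of $\langle u^2\rangle$ will require new PIMC runs. Agreement of Eq. (4) between different cell sizes would test those assumptions directly.
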